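\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\acc}{\mathcal{ACC}_{LOC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\be}{\boldsymbol{e}}

\title{Local accuracy of confluent Prony systems by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Batenkov and Yomdin describes how the first-order error in
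solving a confluent Prony system depends on the nodes and the magnitudes.
Its known proofs pass through the theory of confluent Vandermonde matrices.
We give a short proof which uses only the product rule and the fact that
$R$ vectors spanning $\CC^R$ form a basis. In this basis the expressions in
the theorem are the exact maxima of the errors over a polydisc. The argument
therefore yields the original upper bounds, with the same constant, together
with matching lower bounds. It applies unchanged to arbitrary holomorphic
measurement kernels and to any norm on the noise.
\end{abstract}

\section{Introduction}

\subsection{Problem definition}

Fix positive integers $l_1,\dots,l_\K$. The \emph{confluent Prony system}
with these multiplicities is
\begin{equation}\label{eq:prony}
\sum_{i=1}^{\K}\sum_{j=0}^{l_i-1}a_{i,j}\,(k)_j\,\xi_i^{k-j}=m_k,
\qquad k=0,1,\dots,R-1 .
\end{equation}
Here $(k)_j=k(k-1)\cdots(k-j+1)$, and terms with $j>k$ are zero. The unknowns
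are the ``nodes'' $\xi_i\in\CC$ and the ``magnitudes'' $a_{i,j}\in\CC$. We
take as many equations as unknowns, namely
\[
R=\sum_{i=1}^{\K}(l_i+1).
\]
Such systems arise when a combination of Dirac distributions and their
derivatives is to be recovered from its moments. In practice the moments are
inexact, which raises the following question.

\medskip
\emph{If each $m_k$ is changed by at most $\eps$, how far can a given node or
magnitude move, to first order in $\eps$?}
\medskip

The main theorem of Batenkov and Yomdin \cite[Theorem 4.5]{BY} gives the
answer up to a factor which depends only on the nodes and the multiplicities.
The purpose of this note is to prove that theorem as directly as possible.

\subsection{Related work}

The proof in \cite{BY}, outlined earlier in \cite[Section 5]{BSY}, factors
the Jacobian of \eqref{eq:prony} into a confluent Vandermonde matrix and a
block diagonal matrix. It locates the critical points by the Vandermonde
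determinant formula, inverts the factorization, and estimates the row sums of
the resulting product. Later versions \cite{BY2,Bdec,B} retain this scheme and
add explicit bounds in terms of the node separation. For $l_1=\dots=l_\K=1$
the approach goes back to Gautschi's work on quadrature \cite{G}. In that case
Katz, Batenkov and Giordano \cite[Theorem 1]{KBG} express first-order errors
through Hermite interpolation polynomials.

Our point of view is borrowed from Terracini's lemma, according to which the
tangent space to a join is spanned by the tangent spaces to its constituents.
See \cite{BCGI} for its use with osculating varieties, and \cite{BV} for its
use in computing condition numbers. No result from any of these papers is
needed in the proofs below.

\subsection{Notation}

We write $\|\be\|_\infty=\max_k|e_k|$ and
$B(\eps)=\{\be\in\CC^R:\|\be\|_\infty\le\eps\}$. The letter $p$ stands for any
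one of the $R$ unknowns, and $[\bv]_p$ for the corresponding component of a
vector $\bv$ in the parameter space.

\subsection{Summary of results}

Theorem \ref{thm:main} states that, at every regular point and up to factors
depending only on the nodes and multiplicities, the worst first-order error is
\begin{enumerate}
\item $\eps/|a_{i,l_i-1}|$ for the node $\xi_i$;
\item $\eps\,(1+|a_{i,j-1}|/|a_{i,l_i-1}|)$ for the magnitude $a_{i,j}$,
$1\le j\le l_i-1$;
\item $\eps$ for the magnitude $a_{i,0}$.
\end{enumerate}
In \cite{BY} these relations are printed as equalities with one constant
$C_1$, while the proof there gives upper bounds. Literal equality is false
(Example \ref{ex:equality}). We prove the upper bounds with the same $C_1$,
and we also prove the reverse inequalities with a second constant.

The whole proof is in Subsection \ref{sub:main}. Section \ref{sec:separation}
is a supplement which makes $C_1$ explicit, and Section \ref{sec:comparison}
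compares the argument with the earlier ones.

\section{The Prony map}

Let $\gamma(z)=(1,z,\dots,z^{R-1})$ be the moment curve. The $k$-th component
of $\gamma^{(j)}(z)$ is $(k)_jz^{k-j}$. Hence the left-hand side of
\eqref{eq:prony} is the \emph{Prony map} $\Pm:\CC^R\to\CC^R$,
\begin{equation}\label{eq:map}
\Pm(\bx)=\sum_{i=1}^{\K}\sum_{j=0}^{l_i-1}a_{i,j}\,\gamma^{(j)}(\xi_i),
\qquad \bx=(\{a_{i,j}\},\{\xi_i\}).
\end{equation}
A point $\bx$ is \emph{regular} if the differential $\Jac=d\Pm(\bx)$ is
invertible. In that case $\Pm$ has a local inverse, whose differential at
$\Pm(\bx)$ is $\Jac^{-1}$.

\begin{definition}[{\cite[Definition 4.1]{BY}}]
The \emph{local accuracy} of the parameter $p$ at a regular point $\bx$ is
\[
\acc(\bx,\eps,p)=\sup_{\be\in B(\eps)}\bigl|[\Jac^{-1}\be]_p\bigr| .
\]
\end{definition}

By Taylor's formula, the worst error in $p$ committed by the local inverse
itself is $\acc(\bx,\eps,p)+O(\eps^2)$ as $\eps\to0$, for fixed $\bx$.

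\section{Local accuracy}

\subsection{The main theorem}\label{sub:main}

\begin{theorem}\label{thm:main}
Let $\bx$ be a regular point of $\Pm$. Then $a_{i,l_i-1}\neq0$ for all $i$,
and there are constants $c_1,C_1>0$, depending only on $\xi_1,\dots,\xi_\K$
and $l_1,\dots,l_\K$, such that for every parameter $p$ and every $\eps>0$
\[
c_1\eps\,w_p\;\le\;\acc(\bx,\eps,p)\;\le\;C_1\eps\,w_p,
\qquad
w_p=\begin{cases}
1, & p=a_{i,0},\\[4pt]
1+\dfrac{|a_{i,j-1}|}{|a_{i,l_i-1}|}, & p=a_{i,j},\ 1\le j\le l_i-1,\\[10pt]
\dfrac{1}{|a_{i,l_i-1}|}, & p=\xi_i .
\end{cases}
\]
\end{theorem}

\begin{proof}
Consider the $R$ vectors $\bu_{i,j}=\gamma^{(j)}(\xi_i)$, where $1\le i\le\K$
and $0\le j\le l_i$. They do not involve the magnitudes. Let $\be\in\CC^R$ be
arbitrary, and write $\Jac^{-1}\be=(\{\dot a_{i,j}\},\{\dot\xi_i\})$. The
product rule applied to \eqref{eq:map} gives
\begin{equation}\label{eq:product}
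\be=\sum_{i=1}^{\K}\sum_{j=0}^{l_i-1}
\bigl(\dot a_{i,j}\,\bu_{i,j}+a_{i,j}\dot\xi_i\,\bu_{i,j+1}\bigr).
\end{equation}
So the $R$ vectors $\bu_{i,j}$ span $\CC^R$, and therefore form a basis. Also
$a_{i,l_i-1}\ne0$, since otherwise $\bu_{i,l_i}$ would drop out of
\eqref{eq:product} and $R-1$ vectors would span $\CC^R$. If $b_{i,j}$ are the
coordinates of $\be$ in this basis, we read off from \eqref{eq:product} that
\begin{equation}\label{eq:coords}
\dot\xi_i=\frac{b_{i,l_i}}{a_{i,l_i-1}},\qquad
\dot a_{i,0}=b_{i,0},\qquad
\dot a_{i,j}=b_{i,j}-\frac{a_{i,j-1}}{a_{i,l_i-1}}\,b_{i,l_i}
\quad(1\le j\le l_i-1).
\end{equation}
On the polydisc $\Pi(r)=\{\sum b_{i,j}\bu_{i,j}:|b_{i,j}|\le r\}$ the
coordinates vary independently. By \eqref{eq:coords}, the maximum of
$|[\Jac^{-1}\be]_p|$ over $\Pi(r)$ is thus exactly $r\,w_p$. Finally, $\Pi(1)$
is a bounded neighborhood of the origin determined by the nodes and
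multiplicities. Hence
\[
\Pi(c_1\eps)\subset B(\eps)\subset\Pi(C_1\eps)
\]
for some $c_1,C_1>0$ depending only on these data. Taking maxima over the
three sets proves the theorem.
\end{proof}

\subsection{On the form of the estimates}

If $U$ is the matrix with columns $\bu_{i,j}$, the best constants in the last
two inclusions are $c_1=1/\|U\|_\infty$ and $C_1=\|U^{-1}\|_\infty$, where the
matrix norm is the maximal row sum. The second of these is the constant
of \cite{BY}.

For $p=\xi_i$ and $p=a_{i,0}$, formula \eqref{eq:coords} involves a single
coordinate. In these cases $\acc(\bx,\eps,p)$ is exactly $\eps w_p$ times a
number which depends on $p$, the nodes and the multiplicities. For the other
magnitudes the two constants cannot be merged, even if they are allowed to
depend on $p$.

\begin{example}\label{ex:equality}
Take $\K=1$, $l_1=2$, $\xi_1=1$ and $a_{1,1}=1$, and put $\rho=a_{1,0}$. The
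basis is $(1,1,1)$, $(0,1,2)$, $(0,0,2)$, and the point is regular for every
$\rho$. We have $b_{1,1}=e_1-e_0$ and $b_{1,2}=\frac12(e_0-2e_1+e_2)$, so
\eqref{eq:coords} gives
\[
\acc(\bx,\eps,a_{1,1})
=\eps\Bigl(\bigl|1+\tfrac{\rho}{2}\bigr|+|1+\rho|+\tfrac{|\rho|}{2}\Bigr).
\]
This equals $4\eps$ for $\rho=1$ and $\eps$ for $\rho=-1$, although the node
is the same and $w_p=2$ in both cases.
\end{example}

\section{Dependence on the node separation}\label{sec:separation}

Theorem \ref{thm:main} does not rely on this section. Here we bound $C_1$
explicitly and identify the regular points, again without determinants. We use
the classical correspondence between moments and partial fractions (see
\cite[Section 2]{BY2}).

\begin{proposition}\label{prop:cauchy}
Let the nodes be pairwise distinct, with $|\xi_i|\le\Xi$ for some $\Xi\ge1$.
Put $\delta_i=\min_{s\ne i}|\xi_i-\xi_s|$, or $\delta_1=2\Xi$ if $\K=1$. If
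$\be=\sum_{i}\sum_{j=0}^{l_i}b_{i,j}\bu_{i,j}$, then
\[
|b_{i,j}|\le\frac{(2\Xi)^{2R}}{j!}
\Bigl(\frac{2}{\delta_i}\Bigr)^{R-1-j}\|\be\|_\infty .
\]
\end{proposition}

\begin{proof}
Set
\[
G(z)=\sum_{i=1}^{\K}\sum_{j=0}^{l_i}\frac{j!\,b_{i,j}}{(z-\xi_i)^{j+1}},
\qquad
Q(z)=\prod_{i=1}^{\K}(z-\xi_i)^{l_i+1}=\sum_{n=0}^{R}q_nz^n .
\]
Differentiating $(z-\xi)^{-1}=\sum_{k\ge0}\xi^kz^{-k-1}$ with respect to $\xi$
shows that $G(z)=\sum_{k<R}e_kz^{-k-1}+O(z^{-R-1})$ at infinity. Since $QG$ is
a polynomial, it equals the polynomial part of its expansion there:
\[
Q(z)G(z)=\sum_{n=1}^{R}q_n\sum_{k=0}^{n-1}e_kz^{n-1-k}.
\]
Let $r=\delta_i/2\le\Xi$. On the circle $|z-\xi_i|=r$ we have $|z|\le2\Xi$ and
$|Q(z)|\ge r^R$. Moreover, $\sum_n|q_n|\le(1+\Xi)^R\le(2\Xi)^R$ and
$\sum_{t<R}(2\Xi)^t\le(2\Xi)^R$. Therefore
$|G|\le(2\Xi)^{2R}r^{-R}\|\be\|_\infty$ on this circle. The circle encloses no
other node, so
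\[
j!\,|b_{i,j}|
=\Bigl|\frac1{2\pi}\oint_{|z-\xi_i|=r}(z-\xi_i)^jG(z)\,dz\Bigr|
\le(2\Xi)^{2R}\,r^{j+1-R}\|\be\|_\infty .\qedhere
\]
\end{proof}

\begin{corollary}
A point $\bx$ is regular if and only if its nodes are pairwise distinct and
all $a_{i,l_i-1}$ are nonzero. At such a point Theorem \ref{thm:main} holds
with $C_1=(2\Xi)^{2R}\max\{1,2/\delta\}^{R-1}$, where $\delta=\min_i\delta_i$.
\end{corollary}

\begin{proof}
At a regular point the $\bu_{i,j}$ form a basis, so the nodes are distinct,
and we have already seen that $a_{i,l_i-1}\ne0$. Conversely, assume both
conditions. Proposition \ref{prop:cauchy} with $\be=0$ shows that the
$\bu_{i,j}$ are independent. If $\Jac\bv=0$ for
$\bv=(\{\dot a_{i,j}\},\{\dot\xi_i\})$, the right-hand side of
\eqref{eq:product} vanishes. This forces first $\dot\xi_i=0$ and then
$\dot a_{i,j}=0$, so $\Jac$ is invertible. Finally, Proposition
\ref{prop:cauchy} gives $B(\eps)\subset\Pi(C_1\eps)$ for the stated $C_1$.
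\end{proof}

\section{Comparison with known results}\label{sec:comparison}

\subsection{The original proof}

The differentiation \eqref{eq:product} also underlies \cite[Lemma 4.2]{BY},
and \eqref{eq:coords} is the coordinate form of the block inverse in
\cite[Corollary 4.4]{BY}. We claim no novelty for these identities. The
argument around them differs in two ways.

\begin{enumerate}
\item In \cite{BY} invertibility is traced back to the confluent Vandermonde
determinant formula, through a classification of the critical points. Here the
regularity hypothesis supplies the basis by a dimension count. Neither the
determinant, nor the classification, nor the solvability of Hermite
interpolation is required.
\item In \cite{BY} the rows of a product of two inverse matrices are estimated
over the ball $B(\eps)$. Here we maximize over the polydisc $\Pi(r)$, where
the answer is exact, and then compare the two sets. This replaces the row-sum
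estimates and gives the lower bounds at no extra cost.
\end{enumerate}

\subsection{Explicit bounds}

For nodes in the unit disc, Batenkov \cite{B} bounds the rows of $U^{-1}$ by
combining explicit formulas for their entries with an inductive estimate for
derivatives. Proposition \ref{prop:cauchy} obtains the same power
$\delta_i^{-(R-1-j)}$ from one contour integral. We make no claim to improve
the numerical factors.

\section{Discussion}

The proof of Theorem \ref{thm:main} never uses the fact that the components of
$\gamma$ are monomials. It holds word for word for
$\gamma=(\varphi_0,\dots,\varphi_{R-1})$ with any kernels $\varphi_k$
holomorphic near the nodes, the constants then depending on the kernels as
well. This covers the shifted and decimated systems studied in \cite{Bdec}. It
also covers moments with arbitrary indices and Fourier samples at arbitrary
frequencies, where no Vandermonde product formula is available. Deciding which
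points are regular for such kernels remains a separate problem.

Likewise, $B(\eps)$ may be replaced by the ball of any other norm, which
changes only $c_1$ and $C_1$. This accounts, for square systems with white
noise, for the resemblance to Cram\'er--Rao bounds noted in
\cite[Section 5.1]{BY}. For circular complex Gaussian white noise of variance
$\sigma^2$, the Cram\'er--Rao bound for $p$ is
$\sigma^2[(\Jac^*\Jac)^{-1}]_{pp}$. This is the square of the maximum of
$|[\Jac^{-1}\be]_p|$ over the Euclidean ball of radius $\sigma$. It is
therefore comparable to $\sigma^2w_p^2$, with constants depending only on the
nodes and multiplicities.

\end{document}
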